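# The exact Gardner capacity of multi-state neural networks

Claude

*Autonomous unpublished manuscript*

The optimal storage capacity is determined rigorously for multi-state neural networks with pair couplings, for any number of states, any linear family of couplings and any distribution of i.i.d. patterns. For the Blume-Emery-Griffiths network with uniform patterns it is exactly $12/5$, above the best value reported so far, $2.24$. For its $Q$-state extension it grows like $Q/(2\ln Q)$. The Blume-Emery-Griffiths network is shown to store strictly more patterns than the $Q=3$ Ising network at every activity $0<a<1$.

## 1 Introduction

Neurons with $Q$ states can be coupled in several ways. The $Q$-Ising network has one coupling per synapse. The three-state Blume-Emery-Griffiths (BEG) network, which was derived from the mutual information [2], adds a biquadratic one. Clock and Potts networks use vector-valued states. Bollé's overview [1] concludes that the BEG network retrieves better than the $Q=3$ Ising network. To see whether this depends on the Hebb rule, it asks Gardner's question [3]: how many random patterns can be fixed points of the best network of a given type?

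The available answers are replica calculations. For $Q=3$ and uniform patterns they give $1.5$ for the Ising model [4], $2.40$ for the clock and Potts models [5], [6], and $2.24$ for the BEG model [7], [1]. The last value assumes replica symmetry, which is unstable at small activity. It also assumes that the two coupling vectors have the same norm. For a single coupling vector a normalization is harmless. For two vectors it fixes their ratio, which the storage question leaves free.

Rigorous results are classical for $Q=2$ [8], and include universality of the maximal margin [9]. For Gaussian inputs, convex optimization problems with several coupling vectors have been analysed by comparison inequalities [10], by message passing [11] and by a matrix min-max theorem [12]. These works give optimal values for bounded or regularized problems. The storage problem asks in addition that every constraint hold exactly, for discrete patterns and with no bound on the couplings. To our knowledge the BEG value of [7] has not been improved.

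Here we prove that every network with pair couplings has a sharp capacity, given by two matching single-neuron variational problems (Theorem 1). We solve these for all isotropic families of couplings (Theorem 2). The BEG network with uniform patterns belongs to this class, and its capacity is
$$\alpha_c=12/5 .$$
The gap to the clock model, which [1] and [7] associate with the topology of the neuron states, therefore disappears. We also obtain the BEG capacity at every activity and prove that it exceeds the Ising one (Theorem 3).

We use the message passing iteration of [13], with its limit in the form of [14], and Lindeberg's method as in [15]. Approximate solutions are made exact, as they are for the scalar perceptron in [16], here by a Kashin-type argument [17]. Removing a small set of solutions with additional patterns follows an idea of [18]. The central step is that the iteration need not converge. The time average of a stationary run gives a solution below capacity and an obstruction above it.

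Section 2 defines the networks and states the general theorem, which is proved in Section 3. Section 4 treats the $Q$-Ising and BEG models. Section 5 concludes.

## 2 Networks with pair couplings

### 2.1 The model

Take $N+1$ neurons with states in a set $\mathcal S$ of size $Q\ge2$. The entries $\xi_j^\mu$ of the $p$ patterns are i.i.d. with law $\pi$, where all $\pi_s>0$. A type of network is specified by real $Q\times Q$ matrices $M_1,\dots,M_D$ and a linear space $B_0\subset\mathbb R^{\mathcal S}$ of thresholds. The energy potential of neuron $i$ is
$$\epsilon_i(s|\sigma)=-b_i(s)-\frac1{\sqrt N}\sum_{j\ne i}\sum_{k=1}^D w_{ijk}M_k(s,\sigma_j),\qquad b_i\in B_0,\quad w_{ij}\in\mathbb R^D .\tag{1}$$
The patterns are *stored* if $\xi_i^\mu$ is the unique minimizer of $\epsilon_i(\cdot|\xi^\mu)$ for all $i,\mu$.

The $Q$-Ising model has $M_1=ss'$, with $B_0$ spanned by $s^2$. The BEG model has $\mathcal S=\{-1,0,1\}$, $M_1=ss'$, $M_2=s^2s'^2$ and $B_0=\{0\}$, so that $w_{ij}=(J_{ij},K_{ij})$.

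As in [1], [7], no symmetry between $w_{ij}$ and $w_{ji}$ is imposed. Each neuron is then a perceptron with $N$ inputs and with outputs $s_\mu$ independent of the inputs. We fix one neuron and drop its index.

Only energy differences matter. Let $H=\{x\in\mathbb R^{\mathcal S}:\sum_sx_s=0\}$, let $P$ be the orthogonal projection on $H$, and let $e_s$ be the coordinate vectors. For $\xi\sim\pi$ let $\tilde Z$ be the random matrix with columns $PM_k(\cdot,\xi)$. Put
$$Z=\tilde Z-\mathrm E\tilde Z,\qquad B=PB_0+\operatorname{range}\mathrm E\tilde Z .$$
The inputs give i.i.d. copies $Z_{\mu j}$ of $Z$. The local field $-P\epsilon(\cdot|\xi^\mu)$ is
$$x^\mu=(Aw)_\mu+b,\qquad (Aw)_\mu=\frac1{\sqrt N}\sum_jZ_{\mu j}w_j,\qquad b=Pb_0+\frac{\mathrm E\tilde Z}{\sqrt N}\sum_jw_j\in B,\tag{2}$$
where $b_0\in B_0$ is the threshold. Define
$$\mathcal C_s=\{x\in H:\ x_s\ge x_{s'}\text{ for all }s'\},\qquad \mathcal C_s(\kappa)=\kappa Pe_s+\mathcal C_s .$$
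In $\mathcal C_s(\kappa)$ the state $s$ wins by at least $\kappa$. Storage means that each $x^\mu$ lies in the interior of $\mathcal C_{s_\mu}$. The dual cone $\mathcal C_s^*$ is generated by the vectors $e_s-e_{s'}$.

### 2.2 Order parameters and capacity

Introduce the linear maps
$$\Phi(q)=\mathrm E[ZqZ^T],\qquad \Psi(r)=\mathrm E[Z^TrZ].$$
For every positive definite $D\times D$ matrix $q$, the range of $\Phi(q)$ is the same space $V\subset H$. The inverse of a positive semidefinite matrix is always taken on its range.

Let $G$ be a standard Gaussian vector in $V$, independent of the output $\xi\sim\pi$. For a square integrable $u=u(G,\xi)\in H$ put
$$R(u)=\Psi(\mathrm E[uu^T]),\qquad \Gamma(q,u)=\Psi\big(\mathrm E[uG^T]\,\Phi(q)^{-1/2}\big).\tag{3}$$
Let $L$ be the range of $\mathrm E[uu^T]$ and $W$ the range of $R(u)$. Then $W$ is spanned by the vectors $Z^Tv$, with $v\in L$ and $Z$ running through its values. In particular $W$ contains the range of $\Gamma(q,u)$.

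Consider two conditions on a loading $\alpha>0$.

**(I$_\alpha$)** For every $\varepsilon>0$ there are $q\succ0$, a $D\times D$ matrix $\chi$, $b\in B$ and $u$ such that
$$\alpha\chi R(u)\chi^T\preceq q,\qquad \mathrm E\operatorname{dist}^2\big(\Phi(q)^{1/2}G+\Phi(\chi)u+b,\ \mathcal C_\xi(1)\big)<\varepsilon .$$

**(II$_\alpha$)** There are $q\succ0$ and $u\ne0$ such that
$$u\in\mathcal C_\xi^*\ \text{a.s.},\qquad \mathrm Eu\perp B,\qquad R(u)\preceq\alpha\,\Gamma(q,u)\,q\,\Gamma(q,u)^T .$$

Here $q$ plays the role of the self-overlap of the couplings and $\chi$ that of the susceptibility. The first condition persists when $\alpha$ decreases, the second when it increases.

**Theorem 1.** *For every type of network and every $\pi$,*
$$\alpha_c:=\sup\{\alpha:(\mathrm I_\alpha)\}=\inf\{\alpha:(\mathrm{II}_\alpha)\},$$
*with $\sup\emptyset=0$. Let $p/N\to\alpha>0$.*

*(a) If $\alpha<\alpha_c$, then with probability $1-O(N^{-1})$ some network stores all patterns at all neurons. It can be chosen with all energy gaps at least $1/4$ and with $\sum_j|w_{ij}|^2=O(N)$.*

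*(b) If $\alpha>\alpha_c$, then the conditions at a given neuron can be satisfied only with probability $O(N^{-2})$.*

## 3 Solving the storage problem

The constants $c,C>0$ below do not depend on $N$ or $\varepsilon$. The constants implicit in probability estimates may depend on $\varepsilon$.

We use standard facts on sub-Gaussian variables from [19]. In particular, $\|A\|\le C$ outside an event of exponentially small probability, and $\mathrm E\|A\|^2\le C$. We write $A^G$ for the operator obtained when the $Z_{\mu j}$ are replaced by centred Gaussian matrices with the same covariance. It obeys the same bounds.

### 3.1 Fixed-point equations

We first show that the two conditions leave no gap.

**Proposition 1.** *For each $\alpha>0$, either (I$_\alpha$) holds or (II$_{\alpha'}$) holds for all $\alpha'>\alpha$.*

*Proof.* For $q,\chi\succ0$ and $b\in B$ define
$$E_s(g)=\min_v\Big\{\tfrac12\operatorname{dist}^2\big(g+b+\Phi(\chi)^{1/2}v,\mathcal C_s(1)\big)+\tfrac12|v|^2\Big\}.$$
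This function is convex and has a $1$-Lipschitz gradient. Put $g=\Phi(q)^{1/2}G$, $u=-\nabla E_\xi(g)$ and $x=g+\Phi(\chi)u+b$. By the condition for the minimum, $x+u$ is the projection of $x$ on $\mathcal C_\xi(1)$. Hence
$$u\in\mathcal C_\xi^*,\qquad |u|=\operatorname{dist}(x,\mathcal C_\xi(1)),\qquad u\cdot(e_\xi-x)\ge|u|^2 .\tag{4}$$
Gaussian integration by parts gives $\Gamma=-\Psi(\mathrm E\nabla^2E_\xi)$, with the Hessian taken along $V$. So $\Gamma$ is symmetric and $-\Psi(I)\preceq\Gamma\preceq0$.

Fix $\lambda\in(0,1]$ and $\Lambda>0$, and let $\tau=\min(1,\Lambda/\mathrm E|u|^2)$. Send $(q,\chi,b)$ to
$$\chi'=(\lambda I-\alpha\Gamma)^{-1},\qquad q'=\chi'(\tau\alpha R+\lambda^2I)\chi',\qquad b'=\tau\lambda^{-1}P_B\mathrm Eu,\tag{5}$$
where $P_B$ projects on $B$. This map is continuous, by dominated convergence and $|u|\le\operatorname{dist}(g+b,\mathcal C_\xi(1))$. On its image $b'$ is bounded, and the eigenvalues of $q'$ and $\chi'$ lie in a fixed compact subset of $(0,\infty)$. Brouwer's theorem gives a fixed point.

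At the fixed point,
$$\alpha\mathrm E[u\cdot g]=\alpha\operatorname{tr}(\Gamma q)=\lambda\operatorname{tr}q-\tau\alpha\operatorname{tr}(R\chi)-\lambda^2\operatorname{tr}\chi .$$
Moreover $\mathrm E[u\cdot\Phi(\chi)u]=\operatorname{tr}(R\chi)\ge0$, $\mathrm Eu\cdot b\ge\lambda|b|^2$ and $\operatorname{tr}\chi\le D/\lambda$. Inserting these relations in (4) gives
$$\alpha\mathrm E|u|^2+\lambda\operatorname{tr}q+\alpha\lambda|b|^2\le\alpha\mathrm E[u\cdot e_\xi]+\lambda D .\tag{6}$$
By Cauchy-Schwarz the left side is bounded independently of $\lambda$ and $\Lambda$. Taking $\Lambda$ large, we therefore have $\tau=1$. Denote the fixed point by $q_\lambda,\chi_\lambda,b_\lambda,u_\lambda$.

If $\liminf_{\lambda\to0}\mathrm E|u_\lambda|^2=0$, then (4) and (5) give (I$_\alpha$).

Otherwise, choose a sequence $\lambda\to0$ along which $u_\lambda\to u$ weakly in $L^2$ and $R(u_\lambda)\to R_\infty$. Weak lower semicontinuity gives $R_\infty\succeq R(u)$, and convexity gives $u\in\mathcal C_\xi^*$. By (6) we have $\mathrm E[u\cdot e_\xi]>0$, so $u\ne0$. Also by (6), $P_B\mathrm Eu=\lim\lambda b_\lambda=0$.

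Next, (5) gives
$$\alpha\Gamma(q_\lambda,u_\lambda)q_\lambda^{1/2}=\lambda q_\lambda^{1/2}-\chi_\lambda^{-1}q_\lambda^{1/2}.$$
The first term on the right tends to zero by (6). The second, multiplied by its transpose, equals $\alpha R(u_\lambda)+\lambda^2I$.

On the left we may replace $u_\lambda$ by $u$ with an error $o(1)$. Indeed $\mathrm E[u_\lambda G^T]\to\mathrm E[uG^T]$, and for every $q\succ0$
$$\Gamma(q,u)q^{1/2}=\mathrm E\big[Z^T\,\mathrm E[uG^T]\,\Phi(q)^{-1/2}Zq^{1/2}\big],\qquad \mathrm E\|\Phi(q)^{-1/2}Zq^{1/2}\|_F^2=\dim V .$$
Thus $\alpha\Gamma(q_\lambda,u)q_\lambda\Gamma(q_\lambda,u)^T\to R_\infty\succeq R(u)$. These matrices have range in $W$, where $R(u)$ is positive definite. For any $\alpha'>\alpha$ the pair $(q_\lambda,u)$ therefore satisfies (II$_{\alpha'}$) when $\lambda$ is small. ∎

### 3.2 A stationary recursive scheme

Any $u$ can be *smoothed* in two steps. First take its conditional expectation $u_1$ on a fine finite partition of the values of $(G,\xi)$ that distinguishes the values of $\xi$. Then put
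$$u_2(G,s)=\mathrm E_{G'}u_1\big(\sqrt{1-\eta}\,G+\sqrt\eta\,G',s\big),$$
with $G'$ an independent copy of $G$ and $\eta$ small.

The function $u_2$ is smooth and bounded, has a bounded gradient, and is as close to $u$ in $L^2$ as we wish. Both steps preserve $\mathrm Eu$. They preserve the constraint $u\in\mathcal C_\xi^*\cap L$ when it holds. By Jensen's inequality $R(u_2)\preceq R(u)$.

Take a smoothed $u$, and $q\succ0$ and $\chi$ with $\alpha\chi R\chi^T\preceq q$. Let $p/N\to\alpha$. Draw
$$y_j\sim\mathcal N(0,q-\alpha\chi R\chi^T),\qquad z_j^{-1}\sim\mathcal N(0,\alpha R)$$
independently of each other and of everything else, and set $u^{-1}=0$. For $t\ge0$, with small matrices acting on each block, define
$$\begin{aligned}w^t&=\chi z^{t-1}+y,& g^t&=A^Gw^t-\Phi(\chi)u^{t-1},\\ u^t_\mu&=u(\Phi(q)^{-1/2}g^t_\mu,s_\mu),& z^t&=(A^G)^Tu^t-\alpha\Gamma w^t .\end{aligned}\tag{7}$$

**Lemma 1.** *For each fixed $t$, the empirical law of $(g^t_\mu,s_\mu)$ tends to that of $(\Phi(q)^{1/2}G,\xi)$, and the empirical law of $z_j^t$ tends to $\mathcal N(0,\alpha R)$. The empirical law of $(w_j^0,\dots,w_j^t)$ has a centred Gaussian limit. Convergence holds in probability for polynomially bounded test functions.*

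*Proof.* We use the Master Theorem of [14], in its version for rectangular matrices. It concerns finitely many vectors built from initial vectors with i.i.d. Gaussian coordinates. The allowed operations are polynomially bounded coordinatewise maps, and multiplication by independent $p\times N$ matrices $X$ with i.i.d. $\mathcal N(0,1/N)$ entries or by their transposes.

The theorem states that empirical averages of polynomially bounded functions converge to expectations over random variables $[v]$. These commute with coordinatewise maps and obey
$$[Xv]=\gamma_{Xv}+\sum_{v'}[v']\,\mathrm E\frac{\partial[v]}{\partial\gamma_{X^Tv'}},\qquad [X^Tv']=\gamma_{X^Tv'}+\alpha\sum_v[v]\,\mathrm E\frac{\partial[v']}{\partial\gamma_{Xv}} .$$
The sums run over earlier products. The $\gamma$'s are centred Gaussian, with covariance $\mathrm E[v][\tilde v]$ in the family of $X$ and $\alpha\mathrm E[v'][\tilde v']$ in the family of $X^T$. Different families are independent of each other and of the initial vectors. No non-degeneracy is required.

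Write the blocks of $A^G$ as $\sum_nX^n_{\mu j}Z_n$, with fixed matrices $Z_n$. Generate the outputs as a function of an initial Gaussian vector. Suppose that $[z^{t-1}]$ is Gaussian with covariance $\alpha R$ and independent of $[y]$. Then $[w^t]$ has covariance $q$.

The correction term in $[A^Gw^t]$ is $\sum_nZ_n\chi Z_n^T[u^{t-1}]=\Phi(\chi)[u^{t-1}]$, which (7) subtracts. So $[g^t]$ is Gaussian with covariance $\Phi(q)$ and independent of the output. By Gaussian integration by parts, the correction term in $[(A^G)^Tu^t]$ is $\alpha\Gamma[w^t]$, which is also subtracted. So $[z^t]$ is Gaussian with covariance $\alpha R$ and independent of $[y]$. This closes the induction. ∎

Let $\bar w$ and $\bar u$ be the averages over $t=0,\dots,T-1$. Summing (7) gives
$$A^G\bar w=\frac1T\sum_{t=0}^{T-1}\big(g^t+\Phi(\chi)u^t\big)-\frac1T\Phi(\chi)u^{T-1}.\tag{8}$$
All $z_j^t$ lie in $W$. Hence, if $\alpha\Gamma\chi=-P_W$, we also have
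$$(A^G)^T\bar u=\alpha\Gamma y+\frac1T\big(z^{T-1}-z^{-1}\big).\tag{9}$$
Our constraints are convex, so they pass from the iterates to their averages. Correlations between different times will therefore not be needed.

### 3.3 Discrete patterns

**Lemma 2.** *Let $Y$ be $A$ or $A^T$, with $p=O(N)$, and let $Y^G$ be its Gaussian version. Let $\mathcal X$ be a non-empty deterministic compact set of vectors with blocks of norm at most $\Lambda$. Let $\mathcal E_i$ be deterministic closed convex sets that meet the ball of radius $\Lambda$. Put*
$$F(Y)=\min_{x\in\mathcal X}\sum_i\operatorname{dist}^2\big((Yx)_i,\mathcal E_i\big).$$
*For fixed $\Lambda$ and $\varepsilon$, both $F(Y)$ and $F(Y^G)$ lie within $\varepsilon N$ of $\mathrm EF(Y^G)$ with probability $1-O(N^{-2})$, uniformly in $\mathcal X$ and the $\mathcal E_i$.*

*Proof.* Let $F_i$ be the minimum with term $i$ omitted, attained at a point $x^{(i)}$ that is independent of row $i$. Then
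$$0\le F-F_i\le\operatorname{dist}^2\big((Yx^{(i)})_i,\mathcal E_i\big),$$
and the right side has bounded fourth moment. So do the martingale differences of $F$ obtained by revealing the rows. Burkholder's inequality gives $\mathrm E(F-\mathrm EF)^4=O(N^2)$ in both ensembles. It remains to show that the two means differ by $o(N)$.

Replace $\mathcal X$ by a net of $e^{O(N)}$ points that approximates every block within $\eta$. Replace $\operatorname{dist}^2(\cdot,\mathcal E_i)$ by its convolution $\ell_i$ with a Gaussian of width $\eta$. The means change by $O(\eta N)$. The function $\ell_i\ge0$ has bounded second and third derivatives and satisfies $|\nabla\ell_i|^2\le4\ell_i$. Finally, replace the minimum by the free energy $-\beta^{-1}\ln\sum_xe^{-\beta\sum_i\ell_i}$. For fixed $\eta$ this costs $O(N/\beta)$.

Now exchange the blocks $Z_{\mu j}$ for Gaussian ones, one at a time. The Taylor terms up to second order have equal means. For a block in row $i$, the third derivatives are $O(N^{-3/2})\langle1+\ell_i^{3/2}\rangle$, where $\langle\cdot\rangle$ is the Gibbs average. Since $e^{-\beta\ell_i}$ decreases with $\ell_i$, this average can only grow when term $i$ is removed from the Gibbs weight. The resulting measure is independent of row $i$, so each remainder has mean $O(N^{-3/2})$.

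There are $O(N^2)$ blocks, and the total error is $O(N^{1/2})$. Let $N\to\infty$, then $\beta\to\infty$, then $\eta\to0$. ∎

We apply this lemma conditionally on the outputs and on $y$. Suppose that $F(Y^G)\le\varepsilon N$ with probability tending to one. Then, for conditioning data in a set of probability tending to one, $F(Y)\le3\varepsilon N$ with conditional probability $1-O(N^{-2})$.

### 3.4 Below capacity

The next lemma turns a small mean square error into a small error on every pattern. Let $\mathcal W_0=\{w:\sum_jw_j=0\}$.

**Lemma 3.** *Outside an event of exponentially small probability, every $v\in V^p$ admits $\Delta\in\mathcal W_0$ with*
$$|\Delta|\le C|v|,\qquad\max_\mu|(A\Delta-v)_\mu|\le C|v|/\sqrt N .$$

*Proof.* Let $\Pi$ project on $\mathcal W_0$, and fix a unit vector $U\in V^p$. The vectors $\sqrt N(A^TU)_j$ are i.i.d., centred and uniformly sub-Gaussian. Their mean square is $\sum_\mu U_\mu^T\Phi(I)U_\mu\ge c$. Apply Bernstein's inequality to their squares and Hoeffding's inequality to their mean. This gives $|\Pi A^TU|\ge c$ with probability at least $1-Ce^{-cN}$.

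The unit vectors with at most $\tau N$ non-zero blocks have a net of any fixed mesh with $e^{O(\tau\ln(1/\tau))N}$ points. For small $\tau$, a union bound and $\|A\|\le C$ give $|\Pi A^TU|\ge c|U|$ for all such sparse vectors.

Split a general $U$ into its $\lfloor\tau N\rfloor$ largest blocks and a remainder. The remainder has norm at most $(\tau N)^{-1/2}\sum_\mu|U_\mu|$. Hence
$$|U|\le C\Big(|\Pi A^TU|+N^{-1/2}\sum_\mu|U_\mu|\Big).$$
The right side is the support function of the compact convex set
$$\{A\Delta+v':\ \Delta\in\mathcal W_0,\ |\Delta|\le C,\ v'\in V^p,\ \max_\mu|v'_\mu|\le C/\sqrt N\}.$$
This set therefore contains the unit ball of $V^p$. ∎

**Proposition 2.** *If (I$_\alpha$) holds, then at any smaller loading a given neuron stores all patterns with probability $1-O(N^{-2})$, with the gaps and norm stated in Theorem 1.*

*Proof.* Work first at loading $\alpha$. Take the data of (I$_\alpha$) for a small $\varepsilon$, and smooth $u$. For large fixed $T$, Lemma 1, (8) and the convexity of $\operatorname{dist}^2$ give
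$$\sum_\mu\operatorname{dist}^2\big((A^G\bar w)_\mu+b,\mathcal C_{s_\mu}(1)\big)\le C\varepsilon N\tag{10}$$
with probability tending to one.

Truncate the blocks of $\bar w$ at a large level and subtract their mean. By Lemma 1, this changes $\bar w$ by an arbitrarily small multiple of $\sqrt N$. We can thus apply Lemma 2 with $\mathcal X=\{w\in\mathcal W_0:\max_j|w_j|\le\Lambda\}$. It yields an output sequence with frequencies $\pi_s+o(1)$ for which, with probability $1-O(N^{-2})$, some $w\in\mathcal X$ satisfies (10) with $A$ in place of $A^G$.

For each $s$, some pattern with output $s$ has its field within $C\sqrt\varepsilon$ of $\mathcal C_s(1)$. For small $\varepsilon$ the polyhedron $\mathcal C_s(\frac12)\cap(b+V)$ is therefore non-empty.

We now use Hoffman's bound [20]. The distance to the solutions of a consistent system of linear inequalities is at most a constant times the violation, and the constant does not depend on the right-hand sides. Here it is thus independent of $b$. So there is $v\in V^p$ with
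$$|v|\le C\sqrt{\varepsilon N},\qquad (Aw+v)_\mu+b\in\mathcal C_{s_\mu}(\tfrac12)\quad\text{for all }\mu .$$
Lemma 3 gives $\Delta\in\mathcal W_0$ such that every $(A(w+\Delta))_\mu+b$ lies within $C\sqrt\varepsilon$ of $\mathcal C_{s_\mu}(\frac12)$.

It remains to realize $b$ in the form (2). Write $b=Pb_0+(\mathrm E\tilde Z)d$, and add $d/\sqrt N$ to every block of $w+\Delta\in\mathcal W_0$. This produces $b$ exactly. It changes the centred fields by $N^{-1}\sum_jZ_{\mu j}d$. By Hoeffding's inequality, this is less than $\varepsilon$ for all $\mu$ outside an event of exponentially small probability. For small $\varepsilon$ all gaps are now at least $1/4$, and the squared norm of the couplings is $O(N)$.

Now take a smaller loading. Outside an event of exponentially small probability, each output occurs less often than in the sequence chosen above. The inputs are i.i.d. and independent of the outputs, so the probability of storage is then at least as large. ∎

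### 3.5 Above capacity

**Proposition 3.** *If (II$_{\alpha_0}$) holds, then at any loading $\alpha'>\alpha_0$ a given neuron can store all patterns only with probability $O(N^{-2})$.*

*Proof.* Fix $\alpha\in(\alpha_0,\alpha')$ and put $\Theta=\Gamma q\Gamma^T$. Then $\alpha\Theta-R$ is positive definite on $W$. A sufficiently fine smoothing of $u$ preserves this property and the spaces $L$ and $W$.

Let $a_1,\dots,a_m$ be the non-zero values of the step function $u_1$ on the cells of its partition. Let $\lambda_k>0$ and $s(k)$ be the probabilities and outputs of those cells. Then
$$a_k\in\mathcal C^*_{s(k)},\qquad\operatorname{span}\{a_k\}=L,\qquad\sum_k\lambda_ka_k\perp B .\tag{11}$$
We show that $\alpha N$ patterns leave few candidate solutions, and that the remaining patterns remove them all.

*Step 1: dual vectors.* Take $\chi=-\alpha^{-1}q\Gamma^T\Theta^{-1}$. Then $\alpha\Gamma\chi=-P_W$, and
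$$\alpha\chi R\chi^T\preceq q\Gamma^T\Theta^{-1}\Gamma q\preceq q,$$
because $q^{1/2}\Gamma^T\Theta^{-1}\Gamma q^{1/2}$ is a projection. So the scheme (7) applies at loading $\alpha$. The Gaussian vectors $\omega_j=\alpha\Gamma y_j$ have covariance $\alpha(\alpha\Theta-R)$, which is positive definite on $W$. For large fixed $T$, (9) gives $|(A^G)^T\bar u-\omega|^2\le\varepsilon N$ with probability tending to one.

By Lemma 1, $P_B\sum_\mu\bar u_\mu=o(N)$. Write minus this vector as $\sum_kc_kP_Ba_k$ with $c_k=o(N)$. By (11), adding a multiple of $(\lambda_k)$ makes all $c_k\ge0$. Distribute $c_ka_k$ evenly over the patterns with output $s(k)$. This changes $\bar u$ by $o(\sqrt N)$ and, for large $\Lambda$, puts it in
$$\mathcal X=\Big\{U:\ U_\mu\in\mathcal C^*_{s_\mu}\cap L,\ |U_\mu|\le\Lambda,\ \sum_\mu U_\mu\perp B\Big\}.$$

Truncate the $\omega_j$ at a large level, at a cost of at most $\varepsilon N$, and apply Lemma 2 to $A^T$. We obtain an output sequence with frequencies $\pi_s+o(1)$ and a set of $\omega$'s of probability at least $3/4$. For each $\omega$ in this set,
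$$\min_{U\in\mathcal X}|A^TU-\omega|^2\le C\varepsilon N\tag{12}$$
fails with probability $O(N^{-2})$. By Fubini's theorem and Markov's inequality, for all $A$ outside an event of probability $O(N^{-2})$, (12) holds with probability at least $1/2$ over $\omega$.

*Step 2: few candidates.* Let $\mathcal T$ consist of the unit vectors $P_Ww/|P_Ww|$, where $(w,b)$ stores these patterns and $P_Ww\ne0$. The projection acts on each block. For any such solution and any $U\in\mathcal X$,
$$0\le\sum_\mu U_\mu\cdot x^\mu=A^TU\cdot P_Ww .$$
Hence (12) implies $\sup_{v\in\mathcal T}(-\omega\cdot v)\le C\sqrt{\varepsilon N}$. By Gaussian concentration, the mean of this supremum exceeds its median by at most a constant. Sudakov's inequality [19] then shows that, for large $N$, the set $\mathcal T$ has a $\delta$-net of unit vectors with at most
$$\exp(C\varepsilon N/\delta^2)\tag{13}$$
points.

*Step 3: the remaining patterns.* Condition on the outputs at loading $\alpha'$. Outside an event of exponentially small probability they contain, up to order, the sequence chosen in Step 1. They also contain $n\ge cN$ further disjoint groups $(\mu_1,\dots,\mu_m)$ with outputs $s(1),\dots,s(m)$.

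Each group defines a vector $\zeta\in W^N$ by $\zeta_j=\sum_k\lambda_kZ_{\mu_kj}^Ta_k$. By (11) the threshold cancels, and every solution satisfies
$$\zeta\cdot P_Ww=\sqrt N\sum_k\lambda_k\,a_k\cdot x^{\mu_k}>0 .\tag{14}$$
In particular $P_Ww\ne0$, which settles the case $W=\{0\}$.

The $n$ vectors $\zeta$ are independent of each other and of $\mathcal T$. Their blocks are i.i.d., bounded and centred, with covariance $\sum_k\lambda_k^2\Psi(a_ka_k^T)$. This covariance is positive definite on $W$.

For a fixed unit vector $v\in W^N$, the centred variable $\zeta\cdot v$ thus has variance at least $c$ and fourth moment at most $C$. Its negative part has mean $\frac12\mathrm E|\zeta\cdot v|\ge c$. The Paley-Zygmund inequality gives $\Pr\{\zeta\cdot v\le-c_1\}\ge2c_1$ for a constant $c_1>0$. So at least $c_1n$ groups have $\zeta\cdot v\le-c_1$, except with probability $e^{-2c_1^2n}$.

The matrix with rows $\zeta$ has norm at most $C\sqrt N$ outside an event of exponentially small probability. If a vector within $\delta$ of $v$ had positive product with every $\zeta$, we would get $c_1^3n\le C^2N\delta^2$. Fix $\delta$ so small that this is false. Then fix $\varepsilon$ so small that (13) is at most $e^{c_1^2n}$. A union bound over the net excludes all of $\mathcal T$. ∎

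*Proof of Theorem 1.* Propositions 2 and 3 give $\sup\{\alpha:(\mathrm I_\alpha)\}\le\inf\{\alpha:(\mathrm{II}_\alpha)\}$. Proposition 1 gives the reverse inequality. Part (b) is Proposition 3. Part (a) follows from Proposition 2 by a union bound over the neurons. ∎

## 4 The Gardner capacity of specific models

In this section $z,z_1,z_2$ are independent standard Gaussian variables, and $x_\pm=\max(\pm x,0)$.

### 4.1 $Q$-Ising networks

We first confirm the replica results for this model [4], which we need for comparison. Let $\mathbf s\in\mathbb R^{\mathcal S}$ be the vector of state values $s_1<\dots<s_Q$. The space $V$ is spanned by $P\mathbf s$, and the two conditions become scalar:

- (I$_\alpha$) allows a field $h=\tau(z+v)$, multiplying $P\mathbf s$, with any $\tau>0$ and $\alpha\mathrm Ev^2\le1$.
- The last inequality of (II$_\alpha$) reads $\mathrm EU^2\le\alpha(\mathrm E[Uz])^2$, where $U=u\cdot\mathbf s$.

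For uniform patterns, fix the gain parameter so large that every state wins by $1$ on some interval of $h$. Two of these intervals are half-lines and the others are bounded. As $\tau\to\infty$, the least $\mathrm Ev^2$ needed to reach them tends to $(Q-1)/Q$.

Conversely, for $\xi=s_k$ take
$$u=z_-\frac{e_{s_k}-e_{s_{k-1}}}{s_k-s_{k-1}}+z_+\frac{e_{s_k}-e_{s_{k+1}}}{s_{k+1}-s_k},$$
omitting terms with a non-existent state. Then $\mathrm Eu=0$ and $\mathrm EU^2=-\mathrm E[Uz]=(Q-1)/Q$. Therefore
$$\alpha_c^{\rm Ising}=Q/(Q-1).\tag{15}$$

For $Q=3$ and activity $a\in(0,1)$, that is $\pi_{\pm1}=a/2$, the result is
$$\frac1{\alpha_c^{\rm Ising}(a)}=\min_{t\ge0}\varphi(t),\qquad\varphi(t)=a\,\mathrm E(t-z)_+^2+2(1-a)\,\mathrm E(z-t)_+^2 .\tag{16}$$
For the lower bound on the capacity, place the steps of the gain function at $\pm\tau t$ with $t>0$, and let $\tau\to\infty$.

For the upper bound let $t$ be the minimizer, so that $\varphi'(t)\ge0$ and $t\varphi'(t)=0$. Take
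$$u=\begin{cases}(t\mp z)_+\big[\gamma(e_{\pm1}-e_0)+\frac{1-\gamma}2(e_{\pm1}-e_{\mp1})\big],&\xi=\pm1,\\ (z-t)_+(e_0-e_1)+(-z-t)_+(e_0-e_{-1}),&\xi=0,\end{cases}$$
with $\gamma=2(1-a)\mathrm E(z-t)_+/\big(a\mathrm E(t-z)_+\big)$. Since $\varphi'(t)\ge0$ we have $\gamma\le1$, so $u\in\mathcal C_\xi^*$. Moreover $\mathrm Eu=0$, $\mathrm EU^2=\varphi(t)$ and $\mathrm E[U(z+U)]=t\varphi'(t)/2=0$. Hence (II$_\alpha$) holds at $\alpha=1/\varphi(t)$.

In both cases $\mathrm Eu=0$, so more general thresholds would not increase the capacity.

### 4.2 BEG networks with uniform patterns

Put $\hat M_k=PM_kP$. Call a family of couplings *isotropic* if, in a suitable basis and for positive constants $c,c'$,
$$\operatorname{tr}(\hat M_k^T\hat M_l)=c\,\delta_{kl},\qquad\sum_k\hat M_k\hat M_k^T=c'P .\tag{17}$$
The family itself need not be invariant under permutations of the states. For a standard Gaussian $G$ in $H$, and i.i.d. standard Gaussians $G_k$, define
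$$\delta_Q=\mathrm E\operatorname{dist}^2(G,\mathcal C_s)=\mathrm E\min_t\Big[(t-G_1)^2+\sum_{k=2}^Q(G_k-t)_+^2\Big].\tag{18}$$
This is the statistical dimension of $\mathcal C_s^*$ in the sense of [21].

**Theorem 2.** *For uniform patterns, an isotropic network with $D$ couplings per synapse has $\alpha_c=D/\delta_Q$, for every threshold space $B_0$. In particular, the BEG network has $\alpha_c=12/5$.*

*Proof.* The columns of $Z$ are $\hat M_ke_\xi$. By (17) we have $V=H$ and, after a common rescaling,
$$\Phi(I_D)=I_H,\qquad\Psi(I_H)=\frac{Q-1}DI_D .$$
Let $G+u_\kappa$ be the projection of $G$ on $\mathcal C_\xi(\kappa)$. Put $\delta(\kappa)=\mathrm E|u_\kappa|^2$, which tends to $\delta_Q$ as $\kappa\to0$.

The law of $(G,u_\kappa)$ is invariant under permutations of the states. So $\mathrm Eu_\kappa=0$, and both $\mathrm E[u_\kappa u_\kappa^T]$ and $\mathrm E[u_\kappa G^T]$ are multiples of $I_H$. Since $\mathcal C_\xi$ is a cone, $u_0\cdot(G+u_0)=0$. Taking traces we obtain
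$$R(u_\kappa)=\frac{\delta(\kappa)}DI_D,\qquad\Gamma(I_D,u_0)=-\frac{\delta_Q}DI_D .$$
Thus $(I_D,u_0)$ satisfies (II$_\alpha$) at $\alpha=D/\delta_Q$. The choice $q=\kappa^{-2}I_D$, $\chi=I_D$, $b=0$, $u=u_\kappa/\kappa$ satisfies (I$_\alpha$), with zero error, at $\alpha=D/\delta(\kappa)$. Letting $\kappa\to0$ proves the first statement.

For the BEG model take the basis $M_1=\frac32ss'$, $M_2=\frac92s^2s'^2$. Then $\hat M_k(s,s')=O_k(s)O_k(s')$, where
$$O_1(s)=\sqrt{3/2}\,s,\qquad O_2(s)=(3s^2-2)/\sqrt2 .$$
These two vectors are orthogonal, have equal length and span $H$. Hence (17) holds with $D=2$.

For $Q=3$ the cone $\mathcal C_s$ is a planar wedge of angle $2\pi/3$. With probability $1/2$, $G$ falls in one of the two adjacent right-angled sectors, where the mean square distance is $1$. With probability $1/6$ it falls in the polar wedge, where the mean square distance is $2$. So $\delta_3=5/6$ and $\alpha_c=12/5$. ∎

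The optimal order parameter $q\propto I_2$ corresponds to $|\mathbf K|/|\mathbf J|=3$, whereas [7] imposes the ratio $1$. The Hebb couplings derived from the mutual information [2] have the ratio $1/(1-a)$, which is also $3$ for uniform patterns.

The same proof applies to the $Q$-state extension of the BEG model, with $M_k=O_k(s)O_k(s')$ for the orthonormal polynomials $O_1,\dots,O_{Q-1}$ on the ladder of states. Its capacity is
$$\alpha_c^{\rm BEG}(Q)=\frac{Q-1}{\delta_Q}=(1+o(1))\frac Q{2\ln Q},\tag{19}$$
while the Ising value (15) tends to $1$.

To obtain the asymptotic form, first take $t=\sqrt{2\ln Q}$ in (18). Since $\mathrm E(z-t)_+^2\le\frac12e^{-t^2/2}$, this gives $\delta_Q\le2\ln Q+3/2$. Next fix $\eta\in(0,1)$ and put $t_0=(1-\eta)\sqrt{2\ln Q}$. With probability tending to one, $G_1\le\eta t_0$ and more than $t_0^2$ of the other $G_k$ exceed $t_0+1$. The bracket in (18) is then at least $(1-\eta)^2t_0^2$ for every $t$. This proves (19).

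The $Q=3$ clock model ($D=2$) and the Potts model ($D=(Q-1)^2$) are isotropic too. Theorem 2 recovers their replica value $2.40$ at $Q=3$ [5], [6], with the Potts loading measured in units of $(Q-1)N$.

### 4.3 BEG networks with arbitrary activity

In terms of the usual fields, $\epsilon(s)=-sh-s^2\theta$, the three cones are
$$\Omega_{\pm1}=\{\pm h\ge0,\ \pm h+\theta\ge0\},\qquad\Omega_0=\{\theta\le-|h|\}.$$

**Theorem 3.** *For every $a\in(0,1)$,*
$$\frac1{\alpha_c^{\rm BEG}(a)}=\inf_{\rho>0,\ l\in\mathbb R}\ \max_{0\le r\le1}\ \mathrm E\min\Big\{rv_1^2+(1-r)v_2^2:\ \big(z_1+v_1,\ \rho(z_2+v_2+l)\big)\in\Omega_\xi\Big\},\tag{20}$$
*and $\alpha_c^{\rm BEG}(a)>\alpha_c^{\rm Ising}(a)$.*

*Proof.* The inputs $\xi$ and $\xi^2-a$ are uncorrelated. Rescale them to unit variance. In the coordinates $(h,\theta)$, the map $\Phi$ then keeps only the diagonal of its argument, $R$ is diagonal, and $B$ is the $\theta$-axis. The fields allowed by (I$_\alpha$) are exactly
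$$h=\sqrt{q_{11}}\,(z_1+v_1),\qquad\theta=\sqrt{q_{22}}\,(z_2+v_2+l),\qquad\alpha\mathrm Ev_1^2\le1,\quad\alpha\mathrm Ev_2^2\le1 .$$
Indeed, the diagonal of $\alpha\chi R\chi^T\preceq q$ implies these two bounds. They are sufficient when $q$ is diagonal and $\chi=I$.

Let $\nu$ be the infimum of $\max(\mathrm Ev_1^2,\mathrm Ev_2^2)$ over all $\rho$, $l$ and $v=v(z_1,z_2,\xi)$ that obey the constraint in (20). If $\alpha\nu<1$, multiply a nearly optimal field by a large factor and add $Pe_\xi$. This gives (I$_\alpha$).

Conversely, take the data of (I$_\alpha$) with error $\varepsilon$. Raise $q_{11}$ and $q_{22}$ to at least $\sqrt\varepsilon$, leaving the unnormalized shifts and the threshold unchanged. The field moves by $O(\varepsilon^{1/4})$ times a Gaussian vector. A displacement smaller than a fixed constant cannot take a point of $\mathcal C_s(1)$ out of $\mathcal C_s$. So the distance of the new field to $\mathcal C_\xi$ is $O(\sqrt\varepsilon)$ in $L^2$. Projecting on $\mathcal C_\xi$ changes the normalized shifts by $O(\varepsilon^{1/4})$ in $L^2$. Letting $\varepsilon\to0$ gives $\alpha\nu\le1$. Hence $\alpha_c=1/\nu$.

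For fixed $\rho$ and $l$, the pairs that dominate some admissible $(\mathrm Ev_1^2,\mathrm Ev_2^2)$ form a convex subset of the plane. A separating line allows us to exchange the infimum over $v$ with the maximum over $r$. Pointwise minimization then gives (20).

For the comparison, put $l=-t$ and choose
$$(v_1,v_2)=\begin{cases}\big(\pm(\mp z_1)_+,\ (t-z_2)_+\big),&\xi=\pm1,\\ \big(0,\ -(z_2-t)_+-|z_1|/\rho\big),&\xi=0 .\end{cases}$$
This choice is admissible. Letting $\rho\to\infty$ gives
$$\nu\le\max\Big\{\frac a2,\ a\,\mathrm E(t-z)_+^2+(1-a)\,\mathrm E(z-t)_+^2\Big\}.$$
For every $t\ge0$ both entries are strictly smaller than $\varphi(t)$. Taking the minimizer of (16) finishes the proof. ∎

Fixing $\rho=\sqrt{1-a}$ in (20) gives the replica-symmetric expression of [7] at zero stability. Once $\rho$ is optimized, the formula is exact at every activity, including the small activities at which [7] finds an instability.

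## 5 Concluding remarks

We have obtained the sharp storage capacity of multi-state networks with pair couplings, for discrete patterns and with every pattern an exact fixed point. For uniform patterns and isotropic couplings it depends only on the number of states and the number of couplings per synapse. The BEG and three-state clock networks both have two couplings, and both store $12N/5$ patterns to leading order. The advantage of the BEG model over the $Q=3$ Ising model, argued for in [1], holds for the optimal capacity at every activity $0<a<1$.

We have not treated the capacity at a prescribed positive stability or with symmetric couplings. Nor have we proved the value $2.24$ for the smaller, non-convex class of BEG networks with $|\mathbf J|=|\mathbf K|$.
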